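\documentclass[leqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\Shpost}{\operatorname{Sh}^{\mathrm{post}}}
\newcommand{\Open}{\operatorname{Open}}
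\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\Hup}{\mathrm{H}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\EM}{\mathrm{K}}
\newcommand{\FF}[1]{(\mathrm{F}_{#1})}
\newcommand{\DD}[1]{(\mathrm{D}_{#1})}

\title{\Large Universal descent for sheaves on topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haine proved that Postnikov complete sheaves with compactly assembled coefficients descend along proper surjections of locally compact Hausdorff spaces.
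For each such coefficient $\infty$-category, we determine all maps of arbitrary topological spaces along which descent holds universally.
For sheaves of spaces, these are the maps that lift every finite chain of convergent ultrafilters.
They include all open surjections and all proper surjections, with no separation or local compactness hypotheses.
The result is sharp at each truncation level: $n$-truncated sheaves descend universally if and only if chains of length $n+2$ lift.
We also show that lifting all finite chains characterizes the maps of universal cohomological descent in the sense of Deligne and Saint-Donat.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The aim of this paper is to find the exact range of validity of descent for sheaves on topological spaces.
For a topological space $X$, write
\[
  \Shpost(X) := \lim_n \Sh(X)_{\leq n}
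\]
for the Postnikov completion of the $\infty$-topos of sheaves of spaces on $X$.
For a presentable $\infty$-category $\E$, put $\Shpost(X;\E) := \Shpost(X)\otimes\E$.
Haine \cite[Corollary 2.8]{Haine} proved that if $\E$ is compactly assembled and $p\colon X\to Y$ is a proper surjection of locally compact Hausdorff spaces with \v{C}ech nerve $X_\bullet$, then
\[
  \Shpost(Y;\E)\longrightarrow \lim_{[m]\in\Delta}\Shpost(X_m;\E)
\]
is an equivalence.
A map belonging to a Grothendieck topology for which $\Shpost(-;\E)$ is a sheaf must have this property after every basechange.
In that case one speaks of \emph{universal descent}.

\begin{question}\label{q:main}
Along which maps of topological spaces does $\Shpost(-;\E)$ satisfy universal descent?
\end{question}

\noindent We answer Question \ref{q:main} for every compactly assembled $\E$.
The proof in \cite{Haine} rests on the proper basechange theorem for $p_*$.
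For most of the maps that occur in the answer, $p_*$ does not commute with basechange, so a different argument is required.

\subsection{Chains of ultrafilters}

The answer is phrased in terms of the chains of convergent ultrafilters of Clementino and Hofmann \cite{CH}.
Write $\beta A$ for the set of ultrafilters on a set $A$.

\begin{definition}\label{def:chains}
Let $X$ be a topological space.
Define the set $C_k(X)$ of \emph{$k$-chains} and the \emph{root} map $r\colon C_k(X)\to X$ recursively.
Put $C_0(X):=X$ with $r$ the identity, and
\[
  C_{k+1}(X):=\{(\fU,x)\in\beta C_k(X)\times X \mid r_*\fU \text{ converges to } x\},
  \qquad r(\fU,x):=x .
\]
These sets are functorial in $X$.
A continuous map $p\colon X\to Y$ is a \emph{$k$-cover} if $C_k(p)$ is surjective.
It is an \emph{$\infty$-cover} if it is a $k$-cover for every integer $k\geq0$.
\end{definition}

\begin{example}
The $0$-covers are the surjections.
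The $1$-covers are the universal quotient maps \cite{DK}, and the $2$-covers are the effective descent morphisms of the category of topological spaces \cite{RT}.
Every triquotient map in the sense of Michael is an $\infty$-cover (\cite{CH}; see Proposition \ref{prop:triquotient}).
In particular, open surjections and proper surjections are $\infty$-covers.
The classes of $k$-covers are pairwise distinct (Example \ref{ex:boundary}).
\end{example}

\subsection{The descent theorem}

Here is our main result. We use the convention $\infty+2=\infty$.

\begin{theorem}[Corollary \ref{cor:sufficiency} and Theorem \ref{thm:necessity}]\label{intro:main}
Let $\E$ be a compactly assembled $\infty$-category that is not equivalent to a point.
Let $n\in\{-1,0,1,\dots,\infty\}$ be minimal such that all mapping spaces of $\E$ are $n$-truncated.
For a map $p$ of arbitrary topological spaces, the following are equivalent:
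\begin{enumerate}
\item The functor $\Shpost(-;\E)$ satisfies universal descent along $p$.
\item The map $p$ is an $(n+2)$-cover.
\end{enumerate}
Moreover, $\Shpost(-;\E)$ satisfies descent for every hypercover whose matching maps are $(n+2)$-covers.
\end{theorem}

\noindent If $\E$ is the $\infty$-category of spaces, or is stable and nonzero, then $n=\infty$.

\begin{example}
Let $G$ be any topological group and $H$ any subgroup.
The projection $G\to G/H$ need not be proper and need not have local sections, but it is an open surjection.
Hence
\[
  \Shpost(G/H;\E)\simeq\lim_{[m]\in\Delta}\Shpost(G\times H^m;\E).
\]
\end{example}

For locally compact Hausdorff spaces all of the conditions with $k\geq1$ coincide, and the answer takes a simple form.

\begin{corollary}[Theorem \ref{intro:main} and Proposition \ref{prop:LCH}]
Let $\E$ be as in Theorem \ref{intro:main} and let $p\colon X\to Y$ be a map of locally compact Hausdorff spaces.
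Then $\Shpost(-;\E)$ satisfies universal descent along $p$ if and only if every compact subset of $Y$ lies in the image of a compact subset of $X$.
\end{corollary}

\begin{warning}
The basechanges in these statements range over all topological spaces.
We do not classify the maps along which descent holds but is not universal.
The Postnikov completion cannot be omitted, by \cite[\S2.3]{Haine}.
\end{warning}

\subsection{Truncated sheaves and cohomological descent}

At each finite level, nonabelian descent turns out to be detected by abelian cohomology.

\begin{theorem}[proved in \S\ref{subsec:cohomology}]\label{intro:truncated}
Let $n\geq-1$ be an integer, $\Lambda$ a nonzero ring, and $p\colon X\to Y$ a map of topological spaces.
The following are equivalent:
\begin{enumerate}
\item The map $p$ is an $(n+2)$-cover.
\item For every $T\to Y$, the functor $\Sh(T)_{\leq n}\to\lim_\Delta\Sh(T\times_YX_\bullet)_{\leq n}$ is an equivalence.
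\item For every $T\to Y$, the functor $\Sh(T)_{\leq n+1}\to\lim_\Delta\Sh(T\times_YX_\bullet)_{\leq n+1}$ is fully faithful.
\item For every $T\to Y$ and every sheaf of $\Lambda$-modules $A$ on $T$, the map
\[
  \Hup^i(T;A)\to\Hup^i(T\times_YX_\bullet;A)
\]
is bijective for all $i\leq n+1$.
\end{enumerate}
\end{theorem}

Condition (4) for $\Lambda=\mathbf{Z}$ and all $n$ says that $p$ is of \emph{universal cohomological descent} \cite[\S5.3]{Deligne}, \cite{SGA4}.

\begin{corollary}[Theorem \ref{intro:truncated} and Lemma \ref{lem:chains}]
A map of topological spaces is of universal cohomological descent if and only if it is an $\infty$-cover.
Consequently, such maps are closed under arbitrary products.
\end{corollary}

\subsection{Relation to earlier work}

The classical examples of universal cohomological descent are separated proper surjections and maps with local sections \cite{Deligne,SGA4}.
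Martini and Wolf \cite{MW} proved nonabelian basechange for separated proper maps, which is the input needed to run Haine's argument beyond locally compact spaces.
Aoki \cite[\S6.3]{Aoki} and He \cite{He} obtain refined forms of descent for proper surjections of (locally) compact Hausdorff spaces under finite-dimensionality hypotheses.
Those refinements go in a different direction, and we neither use nor recover them.

For sheaves of \emph{sets}, descent along open, proper, and triquotient surjections of locales is due to Joyal--Tierney \cite{JoyalTierney}, Vermeulen \cite{Vermeulen}, and Plewe \cite{Plewe}, respectively.
In Theorem \ref{intro:truncated}, the equivalence of (1) and (2) for $n=-1$ is essentially the theorem of Day and Kelly \cite{DK}.
The implication $(1)\Rightarrow(2)$ for $n=0$ follows from work of Reiterman--Tholen \cite{RT} and Janelidze--Tholen \cite{JT}.
Our contribution is the sufficiency of the lifting condition in all higher degrees, together with the converses.

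We borrow two further ideas.
The first is that the stalk of a sheaf at a limit of an ultrafilter maps to the corresponding ultraproduct of stalks.
This is basic to the theory of ultracategories of Makkai and Lurie \cite{Ultra} and to its recent extensions \cite{Saadia,GMT}.
The second is to test descent on spaces built from ultrafilters, as is customary in topological descent theory \cite{DK,RT}.

\subsection{Linear overview}

Section \ref{sec:background} translates descent into a statement about presheaves on the category of topological spaces.
Section \ref{sec:chains} collects the point-set topology that we need.
In Section \ref{sec:descent} we prove that covers satisfy descent, by induction on the truncation level.
The main step builds the first term of the Godement resolution of a descent datum before that datum is known to be effective.
In Section \ref{sec:necessity} we prove the converses: a chain that does not lift determines a tree-shaped topological space over which descent fails.

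\section{Background}\label{sec:background}

In \S\ref{subsec:formal} we fix terminology and recall how to handle coefficients.
In \S\ref{subsec:small} we describe truncated sheaves and their descent data as presheaves on a big site.
Nothing in this section is new.

\begin{notation}
We write $\Spc$ for the $\infty$-category of spaces and $\Top$ for the category of topological spaces.
A map in $\Top$ is \emph{proper} if it is closed and has quasicompact fibers.
When forming presheaves on $\Top$, we restrict to topological spaces of cardinality less than a sufficiently large uncountable strong limit cardinal.
All constructions to which we apply presheaves stay within such a bound.
\end{notation}

\subsection{Universal descent and coefficients}\label{subsec:formal}

\begin{definition}
Let $p\colon X\to Y$ be a map with \v{C}ech nerve $X_\bullet$, and let $\Fcal$ be a presheaf on $\Top_{/Y}$ with values in an $\infty$-category with limits.
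We say that $\Fcal$ satisfies \emph{universal descent} along $p$ if $\Fcal(T)\to\lim_\Delta\Fcal(T\times_YX_\bullet)$ is an equivalence for every $T\to Y$.
\end{definition}

\begin{lemma}\label{lem:cancel}
Let $X\to Y$ and $Z\to Y$ be maps.
If $\Fcal$ satisfies universal descent along $X\to Y$ and along $X\times_YZ\to X$, then it does so along $Z\to Y$.
\end{lemma}

\begin{proof}
The hypotheses are stable under basechange, and they give
\[
  \Fcal(Y)\simeq\lim_a\Fcal(X_a)\simeq\lim_{a,b}\Fcal(X_a\times_YZ_b)\simeq\lim_b\Fcal(Z_b).\qedhere
\]
\end{proof}

\begin{recollection}[coefficients]\label{rec:coefficients}
Let $\Ccal$ be a compactly generated $\infty$-category with compact objects $\Ccal^\omega$.
For presentable $\X$, the tensor product $\X\otimes\Ccal$ is the $\infty$-category of left exact functors $(\Ccal^\omega)^{\op}\to\X$.
If $f^*\colon\X\to\X'$ is a left exact left adjoint, then $f^*\otimes\Ccal$ is postcomposition with $f^*$.
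We use the following facts.
\begin{enumerate}
\item Evaluation at $c\in\Ccal^\omega$ is a functor $\X\otimes\Ccal\to\X$ that is natural with respect to left exact left adjoints.
For $\X=\Fun(I,\Spc)$ it is postcomposition with $\Map(c,-)$.
\item A presentable $\infty$-category $\E$ is \emph{compactly assembled} if it is a retract, through left adjoints, of a compactly generated $\infty$-category \cite[\S21.1.2]{SAG}.
By the description above, $(-)\otimes\E$ then preserves limits of diagrams of left exact left adjoints; see also \cite[Lemma 2.15]{HaineBC}.
\item If the mapping spaces of $\E$ are $n$-truncated with $n$ finite, then $\Shpost(X;\E)\simeq\Sh(X)_{\leq n}\otimes\E$, naturally in $X$ \cite[Example 4.8.1.22]{HA}, \cite[Corollary A.7.3.8]{SAG}.
\end{enumerate}
\end{recollection}

\subsection{Small presheaves}\label{subsec:small}

Let $Y$ be a topological space and $R\subset\Top_{/Y}$ a sieve.
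We equip $R$ with the topology of open covers.

\begin{definition}
Let $F$ be a presheaf of spaces on $R$.
For $T\in R$ and $t\in T$, write
\[
  F_{T,t}:=\colim_{U\ni t}F(U)\qquad\text{and}\qquad F(t):=F(\{t\}),
\]
where $U$ runs over the open neighborhoods of $t$ in $T$.
We call $F_{T,t}$ a \emph{stalk} of $F$.
We say that $F$ is \emph{small} if it is $n$-truncated for some finite $n$, is a sheaf for open covers, and all of the restriction maps $F_{T,t}\to F(t)$ are equivalences.
\end{definition}

\begin{observation}\label{obs:stalks}
Restriction along $\Open(T)\to R$ commutes with sheafification, and equivalences of truncated sheaves on $T$ are detected on stalks.
So a map of $n$-truncated presheaves on $R$ that is an equivalence on all stalks becomes an equivalence after sheafification.
Likewise, a small presheaf whose values on points are $m$-truncated is $m$-truncated.
Small presheaves are closed under finite limits.
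\end{observation}

\begin{lemma}\label{lem:small}
The $\infty$-category $\Sh(Y)_{\leq n}$ is equivalent to that of $n$-truncated small presheaves on $\Top_{/Y}$.
The equivalence is natural in $Y$: pullback of sheaves corresponds to restriction of presheaves.
\end{lemma}

\begin{proof}
Left Kan extension along $\Open(Y)\to\Top_{/Y}$ followed by sheafification is natural in $Y$ and left adjoint to restriction.
It sends $F$ to the sheafification of $(f\colon T\to Y)\mapsto\colim_{V\supset f(T)}F(V)$, whose restriction to $\Open(T)$ is $f^*F$.
Thus the unit is an equivalence, and $n$-truncated sheaves go to small presheaves.
For a small presheaf, the counit is an equivalence on stalks, hence an equivalence.
\end{proof}

\begin{recollection}[descent data]\label{rec:data}
Let $R$ be the sieve generated by $p\colon X\to Y$.
As a presheaf, $R$ is the colimit of $X_\bullet$, so $\PSh(R)\simeq\lim_\Delta\PSh(\Top_{/X_\bullet})$.
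By Lemma \ref{lem:small}, the $\infty$-category $\lim_\Delta\Sh(X_\bullet)_{\leq n}$ is therefore that of $n$-truncated small presheaves on $R$.
The descent functor is restriction to $R$.

Restriction $\PSh(\Top_{/Y})\to\PSh(R)$ has a fully faithful right adjoint, which sends $F$ to $T\mapsto\lim_\Delta F(T\times_YX_\bullet)$.
Its essential image consists of the presheaves satisfying universal descent along $p$.
We call these \emph{$p$-local}.
They are closed under limits.
\end{recollection}

\begin{definition}
An \emph{$n$-datum} for $p$ is a $p$-local presheaf on $\Top_{/Y}$ whose restriction to $R$ is small and $n$-truncated.
Writing $p_T$ for the basechange of $p$ along $T\to Y$, we consider two conditions on $p$:
\begin{itemize}
\item[$\FF{n}$] For every $T\to Y$, every $n$-truncated small presheaf on $\Top_{/T}$ is $p_T$-local.
\item[$\DD{n}$] Condition $\FF{n}$ holds, and for every $T\to Y$, every $n$-datum for $p_T$ is small.
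\end{itemize}
\end{definition}

\begin{observation}\label{obs:translation}
By the formula for the right adjoint, an $n$-datum is an $n$-truncated sheaf for open covers.
Since $F(T)$ is the space of maps to $F$ from the terminal sheaf on $T$, Recollection \ref{rec:data} shows that $\FF{n}$ holds if and only if the functor
\[
  \Sh(T)_{\leq n}\to\lim_\Delta\Sh(T\times_YX_\bullet)_{\leq n}
\]
is fully faithful for all $T\to Y$.
Condition $\DD{n}$ holds if and only if these functors are all equivalences.
Condition $\DD{-2}$ always holds.
\end{observation}

We need one elementary case of proper basechange.

\begin{lemma}\label{lem:basechange}
Let $B$ be a profinite set, $Z\subset B\times Y$ a closed subspace, and $H$ a small presheaf on $\Top_{/Z}$.
Then the presheaf $G(T):=H(Z\times_YT)$ on $\Top_{/Y}$ is small.
\end{lemma}

\begin{proof}
Clearly $G$ is a truncated sheaf for open covers.
Fix $t\in T$, and regard $Z_T:=Z\times_YT$ as a closed subspace of $B\times T$.
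For $O\subset B$ clopen, consider the map
\[
  \colim_{U\ni t}H(Z_T\cap(O\times U))\longrightarrow H(Z_T\cap(O\times\{t\})).
\]
As functors of $O$, both sides send finite disjoint unions to products, so they define truncated sheaves on $B$.
At $b\in B$, both stalks are $H(\{(b,t)\})$ if $(b,t)\in Z_T$, and both are contractible otherwise.
So the map is an equivalence.
For $O=B$ it is the map $G_{T,t}\to G(t)$.
\end{proof}

\section{Chains and covers}\label{sec:chains}

This section is point-set topology.
Much of it goes back to \cite{CH,CHlimits}, and for finite spaces to \cite{JS}; we include proofs of everything that we use.
The formal properties of covers are in \S\ref{subsec:chain_properties} and the examples are in \S\ref{subsec:examples}.

\subsection{Formal properties}\label{subsec:chain_properties}

\begin{notation}
For a topological space $Y$, we write $\beta Y$ for the profinite set of ultrafilters on the \emph{underlying set} of $Y$.
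Its clopen subsets are the sets $\langle M\rangle:=\{\mu\mid M\in\mu\}$ for $M\subset Y$.
We write $\delta_y$ for the principal ultrafilter at $y$.
Define
\[
  NY:=\{(\mu,y)\mid \mu\text{ converges to }y\}\subset\beta Y\times Y ,
\]
with the subspace topology, and let $\pi\colon NY\to Y$ be the projection.
The subspace $NY$ is closed, since its complement is the union of the sets $\langle Y\smallsetminus U\rangle\times U$ for $U\subset Y$ open.
\end{notation}

\begin{lemma}\label{lem:shift}
There are natural bijections $\theta_k\colon C_k(NY)\to C_{k+1}(Y)$ with $r\theta_k=\pi r$.
In particular, $p$ is a $(k+1)$-cover if and only if $Np$ is a $k$-cover.
\end{lemma}

\begin{proof}
Let $\theta_0$ be the identity, and put $\theta_{k+1}(\fU,(\mu,y)):=(\theta_{k,*}\fU,y)$.
Suppose that $\nu$ is an ultrafilter on $NY$ and that $\pi_*\nu$ converges to $y$.
Since $\beta Y$ is compact Hausdorff and $NY$ is closed, there is exactly one point $(\mu,y)\in NY$ over $y$ to which $\nu$ converges.
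Applying this to $\nu=r_*\fU$ shows that $\theta_{k+1}$ is bijective if $\theta_k$ is.
\end{proof}

\begin{lemma}\label{lem:chains}
Let $k\geq0$ be an integer.
\begin{enumerate}
\item Every $(k+1)$-cover is a $k$-cover.
\item If $U\subset Y$ is open, every $k$-chain of $Y$ with root in $U$ comes from $C_k(U)$.
\item The map $C_k(X_1\times_YX_2)\to C_k(X_1)\times_{C_k(Y)}C_k(X_2)$ is surjective for all maps $X_1\to Y\leftarrow X_2$.
\item The $k$-covers are closed under composition, basechange, and arbitrary products.
If $pp'$ is a $k$-cover, then so is $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shift}, $C_k(Y)$ is naturally the underlying set of $N^kY$.
The natural surjection $\pi\colon N^{k+1}Y\to N^kY$ gives (1).

For (2), let $(\fU,y)\in C_{k+1}(Y)$ with $y\in U$.
Then $r^{-1}(U)\in\fU$.
By induction this set is the image of $C_k(U)$, so $\fU$ lifts to an ultrafilter on $C_k(U)$.
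Its image under $r$ converges to $y$ in $U$.

We prove (3) by induction, the case $k=0$ being clear.
Let $(\fU_i,x_i)\in C_{k+1}(X_i)$, for $i=1,2$, have the same image in $C_{k+1}(Y)$.
Given $M_i\in\fU_i$, the images of $M_1$ and $M_2$ in $C_k(Y)$ belong to one ultrafilter, so they meet.
By induction, the set of $k$-chains of $X_1\times_YX_2$ that project into both $M_1$ and $M_2$ is nonempty.
Choose an ultrafilter $\fV$ containing all of these sets.
It projects to each $\fU_i$, so $r_*\fV$ converges to $(x_1,x_2)$.
This gives the required chain.

In (4), stability under basechange follows from (3), and only products need further comment.
The proof of (3) applies to the fiber product of any family of $k$-covers $X_i\to Y$.
Indeed, each set in the filter base constrains only finitely many coordinates, and the other coordinates can be filled in by (1).
So such a fiber product is a $k$-cover of $Y$.
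A product of maps $X_i\to Y_i$ is the fiber product of their basechanges to $\prod_iY_i$.
\end{proof}

\subsection{Examples of covers}\label{subsec:examples}

\begin{recollection}[{\cite{Michael}}]
A map $p\colon X\to Y$ is \emph{triquotient} if there is an order-preserving map $U\mapsto U^\sharp$ from $\Open(X)$ to $\Open(Y)$ with the following properties.
First, $X^\sharp=Y$ and $U^\sharp\subset p(U)$.
Second, if $y\in U^\sharp$, then every family of opens covering $U\cap p^{-1}(y)$ has a finite subfamily whose union $W$ satisfies $y\in W^\sharp$.

An open surjection is triquotient, with $U^\sharp=p(U)$.
A proper surjection is triquotient, with $U^\sharp=Y\smallsetminus p(X\smallsetminus U)$.
\end{recollection}

\begin{proposition}[Clementino--Hofmann]\label{prop:triquotient}
Every triquotient map $p\colon X\to Y$ is an $\infty$-cover.
\end{proposition}

\begin{proof}
We show by induction that every $k$-chain with root in $U^\sharp$ lifts to a $k$-chain with root in $U$.
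This is clear for $k=0$.
Let $(\fU,y)\in C_{k+1}(Y)$ with $y\in U^\sharp$.
For $W\subset X$ open, let $L(W)\subset C_k(Y)$ be the image of $r^{-1}(W)\subset C_k(X)$.
By induction $L(W)\supset r^{-1}(W^\sharp)$, so $L(W)\in\fU$ whenever $y\in W^\sharp$.

The opens $W$ with $L(W)\notin\fU$ are closed under finite unions, so they cannot cover $U\cap p^{-1}(y)$.
Hence there is $x\in U\cap p^{-1}(y)$ such that $L(W)\in\fU$ for every open $W\ni x$.
The sets $r^{-1}(W)$ for $W\ni x$, together with the preimages of the members of $\fU$, then have the finite intersection property.
If $\fV$ is an ultrafilter containing them, then $(\fV,x)$ lifts $(\fU,y)$.
\end{proof}

\begin{proposition}\label{prop:LCH}
For a map $p\colon X\to Y$ of locally compact Hausdorff spaces, the following are equivalent:
\begin{enumerate}
\item The map $p$ is a $1$-cover.
\item Every compact subset of $Y$ lies in the image of a compact subset of $X$.
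\item The map $p$ is an $\infty$-cover.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1).
For (2) it suffices to show that each $y\in Y$ has a neighborhood contained in the image of a compact set.
If not, some ultrafilter $\mu$ converging to $y$ contains $Y\smallsetminus p(L)$ for every compact $L\subset X$.
Lift $\mu$ to a convergent ultrafilter on $X$.
The lift contains a compact set $L$, so $p(L)\in\mu$, a contradiction.

Assume (2).
By Lemma \ref{lem:chains}(2), every chain of $Y$ comes from a compact subset $L'\subset Y$.
There is a compact $L\subset X$ with $p(L)=L'$, and $L\to L'$ is an $\infty$-cover by Proposition \ref{prop:triquotient}.
This gives (3), which trivially implies (1).
\end{proof}

The next example is the model for every failure of descent.

\begin{example}\label{ex:boundary}
Topologize $[k]=\{0<\dots<k\}$ so that the open sets are the upward closed subsets.
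Every ultrafilter is principal, and $\delta_j$ converges to $i$ if and only if $i\leq j$.
So $C_m([k])$ is the set of sequences $i_0\leq\dots\leq i_m$, with root $i_0$.
Write $\iota_k:=(0,1,\dots,k)$ and
\[
  \partial_k:=\coprod_{i\in[k]}\bigl([k]\smallsetminus\{i\}\bigr)\longrightarrow[k].
\]
A chain lifts to $\partial_k$ if and only if it omits some element of $[k]$.
For $k\geq1$, this map is therefore a $(k-1)$-cover but not a $k$-cover.
\end{example}

\begin{lemma}\label{lem:missing}
Let $X\to[k]$ be a map such that no $k$-chain of $X$ lies over $\iota_k$.
Then $X\times_{[k]}\partial_k\to X$ is an $\infty$-cover.
\end{lemma}

\begin{proof}
We define natural root-preserving maps $d_j\colon C_m(X)\to C_{m-1}(X)$ for $1\leq j\leq m$.
For $m=1$, let $d_1=r$.
For $m\geq2$, let $d_{j+1}(\fU,x):=(d_{j,*}\fU,x)$ and $d_1(\fU,x):=(\fV,x)$, where
\[
  M\in\fV\iff\{(\fW,x')\in C_{m-1}(X)\mid M\in\fW\}\in\fU .
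\]
If $U\ni x$ is open, then $r^{-1}(U)\in\fW$ whenever $x'\in U$.
So $r^{-1}(U)\in\fV$, and $(\fV,x)$ is a chain.
On chains of $[k]$, the map $d_j$ deletes the entry $i_j$.

If the image of some $m$-chain of $X$ contained every element of $[k]$, deleting repetitions would give a $k$-chain over $\iota_k$.
So the image of every chain of $X$ lifts to $\partial_k$.
Now apply Lemma \ref{lem:chains}(3).
\end{proof}

\section{Descent along covers}\label{sec:descent}

We now prove that $(n+2)$-covers satisfy $\DD{n}$.
In \S\ref{subsec:lowering} we show that, given $\DD{n-1}$, an $n$-datum is small as soon as it has a pointwise split map to a small presheaf.
In \S\ref{subsec:Godement} we construct such a map by descent over $NY$.
The induction is carried out in \S\ref{subsec:induction}.

\subsection{Lowering the truncation level}\label{subsec:lowering}

In this subsection, $n\geq-1$ is an integer and $p\colon X\to Y$ is a surjection satisfying $\DD{n-1}$.
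We write $R$ for the sieve generated by $p$.
It contains every one-point space over $Y$.

\begin{lemma}\label{lem:DtoF}
The map $p$ satisfies $\FF{n}$.
\end{lemma}

\begin{proof}
Let $F$ be an $n$-truncated small presheaf on $\Top_{/Y}$, and let $\eta\colon F\to F'$ be the unit map to the $p$-local presheaf with the same restriction to $R$.
The hypotheses are stable under basechange, so it suffices to show that $\eta$ is an equivalence of sheaves on $\Open(Y)$.

Let $V\subset Y$ be open and $a,b\in F(V)$.
The presheaf of paths from $a$ to $b$ is small and $(n-1)$-truncated on $\Top_{/V}$.
By $\FF{n-1}$ it is $p_V$-local, so it agrees with the presheaf of paths from $\eta a$ to $\eta b$.
Thus $\eta$ is a monomorphism on $\Open(Y)$.

Now let $s\in F'(V)$ and $y\in V$.
We have $F_{Y,y}\simeq F(y)\simeq F'(y)$.
After shrinking $V$, there is therefore an $a\in F(V)$ such that $\eta a$ and $s$ have equivalent images in $F'(y)$.
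The presheaf $E$ of paths from $\eta a$ to $s$ is an $(n-1)$-datum for $p_V$, so it is small by $\DD{n-1}$.
Since $E(y)$ is nonempty, $E$ has a section on a neighborhood of $y$.
Thus $\eta$ is also locally surjective.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $F$ be an $n$-datum for $p$, let $G$ be an $n$-truncated small presheaf on $\Top_{/Y}$, and let $\phi\colon F\to G$ be a map.
If $F(y)\to G(y)$ admits a retraction for every $y\in Y$, then $F$ is small.
\end{lemma}

\begin{proof}
A section of a map between $n$-truncated spaces is $(n-1)$-truncated.
So the fibers of each map $F(y)\to G(y)$ are $(n-1)$-truncated.

Fix $T\to Y$ and $t\in T$.
The map $F_{T,t}\to F(t)$ lies over the equivalence $G_{T,t}\to G(t)$.
It therefore suffices to compare fibers over each point of $G_{T,t}$.
Represent such a point by $g\in G(U)$, where $U\subset T$ is an open neighborhood of $t$.
Let $E$ be the fiber of $\phi$ over $g$, a presheaf on $\Top_{/U}$.
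Filtered colimits are left exact, so the map on fibers is $E_{U,t}\to E(t)$.

By Lemma \ref{lem:DtoF}, $G$ is $p$-local, so $E$ is $p_U$-local.
On the sieve generated by $p_U$, the presheaf $E$ is a finite limit of small presheaves, and its values on points are $(n-1)$-truncated.
By Observation \ref{obs:stalks}, $E$ is an $(n-1)$-datum.
By $\DD{n-1}$ it is small, so $E_{U,t}\to E(t)$ is an equivalence.
\end{proof}

\subsection{The Godement map of a descent datum}\label{subsec:Godement}

\begin{construction}\label{con:K}
For $f\colon T\to Y$, define a subspace
\[
  K(T):=\{(\mu,t)\mid f(U)\in\mu\text{ for every open }U\ni t\}\subset\beta Y\times T .
\]
This is functorial in $T$, and $K(Y)=NY$.
So $K$ is a functor $\Top_{/Y}\to\Top_{/NY}$.
It has the following properties.
\begin{enumerate}
\item If $U\subset T$ is open, then $K(U)$ is the preimage of $U$ in $K(T)$.
\item We have $K(T\times_YT')\cong K(T)\times_{NY}K(T')$.
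This holds because the opens $U\times_YU'$ form a basis of $T\times_YT'$, and the image of $U\times_YU'$ in $Y$ is the intersection of the images of $U$ and $U'$.
\item The projection $K(T)\to\beta Y$ lands in $\langle f(T)\rangle$.
\item The map $Nf\colon NT\to NY$ factors through $K(T)$, by $(\nu,t)\mapsto(f_*\nu,t)$.
\end{enumerate}
\end{construction}

For the rest of this subsection, $p\colon X\to Y$ is a surjection generating the sieve $R$, and $F$ is an $n$-datum for $p$.
For a sieve $Q\subset R$, write
\[
  F(Q):=\lim_{T\in Q^{\op}}F(T)\qquad\text{and}\qquad|Q|:=\{y\in Y\mid\{y\}\in Q\}.
\]
For $T\in R$, write $R_T\subset R$ for the sieve generated by $T\to Y$.

\begin{lemma}\label{lem:germ}
Let $T\in R$, and let $t\in T$ lie over $y\in Y$.
Then $\colim_{U\ni t}F(R_U)\to F(y)$ is an equivalence.
\end{lemma}

\begin{proof}
We have $F(R_U)\simeq\lim_\Delta F(U_\bullet)$, where $U_\bullet$ is the \v{C}ech nerve of $U\to Y$.
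As $U$ varies, the sets $U_m$ form a neighborhood basis of $(t,\dots,t)$ in $T_m$.
Since $T_m\in R$, the map $\colim_UF(U_m)\to F(y)$ is an equivalence for each $m$.
Totalizations of $n$-truncated spaces commute with filtered colimits, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:Godement}
Assume that $q\colon K(X)\to NY$ satisfies $\FF{n}$.
Then there are an $n$-truncated small presheaf $G$ on $\Top_{/Y}$ and a map $\phi\colon F\to G$ such that $F(y)\to G(y)$ admits a retraction for every $y\in Y$.
\end{proposition}

\begin{proof}
The family $(F(y))_{y\in Y}$ is a sheaf on the discrete set $Y$.
Let $H$ be its pushforward to $\beta Y$.
This is an $n$-truncated sheaf with
\[
  H(\langle M\rangle)=\prod_{y\in M}F(y).
\]
By Lemma \ref{lem:small} we regard $H$ as a small presheaf on $\Top_{/\beta Y}$, and by restriction as one on $\Top_{/NY}$.
Put $G(T):=H(NY\times_YT)$.
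By Lemma \ref{lem:basechange}, $G$ is small.

Write $\pi^*F$ for the restriction of $F$ to $\Top_{/NY}$, and $R'\subset\Top_{/NY}$ for the sieve generated by $q$.
We construct a map $\pi^*F\to H$, first on $R'$.

\medskip\noindent\emph{Step 1: a span $\pi^*F\leftarrow P\to H$ on $R'$.}
For $S\in R'$, let $\Phi(S)$ be the set of sieves $Q\subset R$ such that $S\to NY$ factors through $K(T)$ for some $T\in Q$.
It contains $R$, and it is closed under binary intersections by Construction \ref{con:K}(2).
A map $S'\to S$ gives an inclusion $\Phi(S)\subset\Phi(S')$.
So the filtered colimits
\[
  P(S):=\colim_{Q\in\Phi(S)^{\op}}F(Q)
\]
define an $n$-truncated presheaf on $R'$.
Formally, $P$ is the left Kan extension of the presheaf $(S,Q)\mapsto F(Q)$ along the cartesian fibration $\{(S,Q)\mid Q\in\Phi(S)\}\to R'$.

Let $Q\in\Phi(S)$.
Then $S\to Y$ belongs to $Q$.
By Construction \ref{con:K}(3), the map $S\to\beta Y$ lands in $\langle|Q|\rangle$.
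So there are restriction maps
\[
  F(Q)\to F(S)\qquad\text{and}\qquad F(Q)\to\prod_{y\in|Q|}F(y)=H(\langle|Q|\rangle)\to H(S).
\]
These are natural in the pair $(S,Q)$, because they arise by applying $F$ and $H$ to natural maps of presheaves of sets.
They induce maps $a\colon P\to\pi^*F|_{R'}$ and $b\colon P\to H|_{R'}$.

\medskip\noindent\emph{Step 2: the map $a$ is an equivalence on stalks.}
Let $S\in R'$, and let $s\in S$ lie over $(\mu,y)\in NY$.
Then $P_{S,s}$ is the colimit of $F(Q)$ over $Q\in\Phi_s:=\bigcup_{W\ni s}\Phi(W)$, where $W$ runs over the open neighborhoods of $s$.
Since $S\to Y$ belongs to $R$, we have $F_{S,s}\simeq F(y)$.
So we must show that the restriction maps $F(Q)\to F(y)$ induce an equivalence $P_{S,s}\to F(y)$.

Call a pair $(T,t)$ with $T\in R$ and $t\in T$ \emph{admissible} if some open neighborhood of $s$ admits a map to $K(T)$ over $NY$ that sends $s$ to $(\mu,t)$.
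For such a pair, put
\[
  \Phi_{T,t}:=\{Q\subset R\mid U\in Q\text{ for some open neighborhood }U\subset T\text{ of }t\}.
\]
By Construction \ref{con:K}(1) we have $\Phi_{T,t}\subset\Phi_s$.
By definition, every element of $\Phi_s$ lies in some $\Phi_{T,t}$.
If $(T,t)$ and $(T',t')$ are admissible, then so is $(T\times_YT',(t,t'))$, by Construction \ref{con:K}(2).
Its associated set contains both $\Phi_{T,t}$ and $\Phi_{T',t'}$.
Thus $\Phi_s$ is the directed union of the sets $\Phi_{T,t}$.

The sieves $R_U$ for $U\ni t$ are cofinal in $\Phi_{T,t}^{\op}$.
By Lemma \ref{lem:germ}, the colimit of $F(Q)$ over each $\Phi_{T,t}^{\op}$ maps to $F(y)$ by an equivalence.
Hence so does the colimit over their directed union.

\medskip\noindent\emph{Step 3: the map $\phi$.}
Both $\pi^*F$ and $H$ are sheaves for open covers.
By Step 2 and Observation \ref{obs:stalks}, $a$ exhibits $\pi^*F|_{R'}$ as the sheafification of $P$.
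So $b\simeq\psi\circ a$ for a map $\psi\colon\pi^*F|_{R'}\to H|_{R'}$.
Since $q$ satisfies $\FF{n}$, the presheaf $H$ on $\Top_{/NY}$ is $q$-local.
Hence $\psi$ extends to a map $\psi\colon\pi^*F\to H$ on all of $\Top_{/NY}$.
Define $\phi$ as the composite
\[
  F(T)\longrightarrow F(NY\times_YT)\xrightarrow{\ \psi\ }H(NY\times_YT)=G(T).
\]

Fix $y\in Y$, and let $S_y:=\{(\delta_y,y)\}=K(\{y\})$.
Since $p$ is surjective, $S_y\in R'$.
The sieve $R_{\{y\}}$ is the least element of $\Phi(S_y)$.
So $P(S_y)\simeq F(y)$, and both $a$ and $b$ are equivalences at $S_y$.
Thus $\psi$ is an equivalence at $S_y$.
This says that the composite $F(y)\to G(y)\to H(S_y)$ is an equivalence, which provides the retraction.
\end{proof}

\subsection{The induction}\label{subsec:induction}

\begin{theorem}\label{thm:truncated_descent}
For every integer $n\geq-2$, every $(n+2)$-cover satisfies $\DD{n}$.
\end{theorem}

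\begin{proof}
The case $n=-2$ is trivial.
Let $n\geq-1$.
By induction and Lemma \ref{lem:DtoF}, every $(n+1)$-cover satisfies $\DD{n-1}$ and $\FF{n}$.

Let $p\colon X\to Y$ be an $(n+2)$-cover.
It is an $(n+1)$-cover, so it satisfies these two conditions.
Since covers are stable under basechange, it remains to show that every $n$-datum $F$ for $p$ is small.
By Lemma \ref{lem:shift}, $Np$ is an $(n+1)$-cover.
By Construction \ref{con:K}(4), so is $K(X)\to NY$, and this map therefore satisfies $\FF{n}$.
Proposition \ref{prop:Godement} and Lemma \ref{lem:criterion} now show that $F$ is small.
\end{proof}

\begin{corollary}\label{cor:sufficiency}
Let $-1\leq n\leq\infty$, and let $\E$ be a compactly assembled $\infty$-category with $n$-truncated mapping spaces.
Let $X_\bullet\to Y$ be an augmented simplicial topological space whose matching maps, formed in $\Top_{/Y}$, are $(n+2)$-covers.
Then
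\[
  \Shpost(Y;\E)\to\lim_\Delta\Shpost(X_\bullet;\E)
\]
is an equivalence.
In particular, $\Shpost(-;\E)$ satisfies universal descent along every $(n+2)$-cover.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:chains}(4), the sieves containing an $(n+2)$-cover form a Grothendieck topology on $\Top$.
Let $m\leq n$ be finite.
By Theorem \ref{thm:truncated_descent}, the functor $\Sh(-)_{\leq m}$ is a sheaf for this topology.
Its values have $m$-truncated mapping spaces.
So for every $\infty$-category $\mathcal{A}$, the sheaf of (large) spaces $\Map(\mathcal{A},\Sh(-)_{\leq m})$ is $(m+1)$-truncated.
Truncated sheaves satisfy descent for hypercovers \cite[Lemma 6.5.2.9 and \S6.5.3]{HTT}.
Hence $\Sh(Y)_{\leq m}\simeq\lim_\Delta\Sh(X_\bullet)_{\leq m}$.

We finish as in \cite[Corollary 2.8]{Haine}.
If $n$ is finite, take $m=n$ and apply Recollection \ref{rec:coefficients}(2) and (3).
If $n=\infty$, take the limit over $m$ and then apply Recollection \ref{rec:coefficients}(2).
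\end{proof}

\section{The necessity of the lifting condition}\label{sec:necessity}

It remains to show that descent fails after some basechange whenever a chain fails to lift.
In \S\ref{subsec:trees} we attach a tree to each chain and reduce to one explicit map onto that tree.
We then find an obstruction in cohomology (\S\ref{subsec:cohomology}) and an obstruction for general coefficients (\S\ref{subsec:general}).

\subsection{The tree of a chain}\label{subsec:trees}

\begin{construction}
To each $\sigma\in C_k(Y)$ we attach a topological space $T_\sigma$, a point $*_\sigma$ called its \emph{root}, and maps
\[
  e\colon T_\sigma\to Y\qquad\text{and}\qquad\ell\colon T_\sigma\to[k]
\]
with $e(*_\sigma)=r(\sigma)$ and $\ell(*_\sigma)=0$.
For $k=0$, let $T_\sigma$ be a point.
For $\sigma=(\fU,y)$, let
\[
  T_\sigma:=\{*_\sigma\}\sqcup\coprod_{\tau\in C_{k-1}(Y)}T_\tau
\]
as a set.
A subset $W$ is open if each $W\cap T_\tau$ is open and, in case $*_\sigma\in W$, the set $\{\tau\mid *_\tau\in W\}$ belongs to $\fU$.
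On $T_\tau$, let $e$ be the map already defined, and let $\ell$ be the map already defined plus $1$.
The map $\ell$ is clearly continuous, and $e$ is continuous because $r_*\fU$ converges to $y$.

Thus $T_\sigma$ is a rooted tree with level function $\ell$.
Each vertex of level less than $k$ carries an ultrafilter on its set of children.
A subset is open if and only if, along with any such vertex, it contains almost all of its children.
In particular, every neighborhood of the root contains a vertex of level $k$.
We write $\partial T_\sigma:=T_\sigma\times_{[k]}\partial_k$.
\end{construction}

\begin{lemma}\label{lem:tautological}
If $\rho\in C_k(T_\sigma)$ satisfies $\ell(\rho)=\iota_k$, then $e(\rho)=\sigma$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear.
Write $\sigma=(\fU,y)$.
Then $\rho=(\fV,*_\sigma)$, where $\fV$ contains the set $A$ of $(k-1)$-chains lying over $(1,\dots,k)$.
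Each $\rho'\in A$ has root $*_\tau$ for some $\tau=\tau(\rho')$.
By Lemma \ref{lem:chains}(2), $\rho'$ comes from the open subset $T_\tau$.
So $e(\rho')=\tau(\rho')$ by induction.

Let $M\in\fU$.
The set $\{*_\sigma\}\cup\bigcup_{\tau\in M}T_\tau$ is open, so $\{\rho'\in A\mid\tau(\rho')\in M\}\in\fV$.
Hence $M\in e_*\fV$.
It follows that $e_*\fV=\fU$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $p\colon X\to Y$ be a map and $\sigma\in C_k(Y)$ a chain that does not lift to $X$.
Let $\Fcal$ be a presheaf on $\Top_{/T_\sigma}$ that satisfies universal descent along $X\times_YT_\sigma\to T_\sigma$ and along all $\infty$-covers.
Then $\Fcal$ satisfies universal descent along $\partial T_\sigma\to T_\sigma$.
\end{lemma}

\begin{proof}
Put $X':=X\times_YT_\sigma$.
By Lemma \ref{lem:tautological}, a $k$-chain of $X'$ over $\iota_k$ would project to a lift of $\sigma$.
So no such chain exists.
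By Lemma \ref{lem:missing}, the map $X'\times_{T_\sigma}\partial T_\sigma\to X'$ is an $\infty$-cover.
Apply Lemma \ref{lem:cancel}.
\end{proof}

\begin{notation}
For the rest of the paper, $k\geq1$ and $T=T_\sigma$ is the tree of a $k$-chain.
For $W\subset T$ and $I\subset[k]$, put $W_I:=W\cap\ell^{-1}(I)$.
For a small presheaf $G$ on $\Top_{/T}$, put
\[
  \Psi_G(I):=\colim_WG(W_I),
\]
where $W$ runs over the open neighborhoods of the root.
Each $W_{\{i\}}$ is discrete.
\end{notation}

\begin{lemma}\label{lem:Psi}
If $I\subset[k]$ has least element $i$, then the restriction map $\Psi_G(I)\to\Psi_G(\{i\})$ is an equivalence.
\end{lemma}

\begin{proof}
Let $V$ be an open neighborhood of the root.
For each vertex $t$ of level $i$, let $U_t$ be an open neighborhood of $t$ in the subtree rooted at $t$.
Then
\[
  W:=V_{\{0,\dots,i-1\}}\cup\bigcup_{t\in V_{\{i\}}}U_t
\]
is an open neighborhood of the root, and neighborhoods of this form are cofinal.
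We have $W_I=\coprod_{t\in V_{\{i\}}}(U_t)_I$.
Products distribute over filtered colimits in $\Spc$, so
\[
  \Psi_G(I)\simeq\colim_V\prod_{t\in V_{\{i\}}}\colim_{U_t}G((U_t)_I)
  \simeq\colim_V\prod_{t\in V_{\{i\}}}G(t)\simeq\Psi_G(\{i\}).
\]
The middle equivalence uses that $G$ is small.
\end{proof}

\subsection{The cohomological obstruction}\label{subsec:cohomology}

\begin{proposition}\label{prop:cohomology}
Let $\Lambda$ be a nonzero ring.
Let $A$ be the extension by zero to $T$ of the constant sheaf $\Lambda$ on the open subset $T_{\{k\}}$.
Then the Eilenberg--MacLane sheaf $\EM(A,k-1)$, regarded as a small presheaf, does not satisfy universal descent along $\partial T\to T$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:Psi} to the sheaves $\EM(A,j)$.
It shows that $\colim_W\Hup^j(W_I;A)$ vanishes unless $I=\{k\}$ and $j=0$.
In that case the colimit is $\Lambda':=\colim_W\Lambda^{W_{\{k\}}}$.
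This group is nonzero, because every $W_{\{k\}}$ is nonempty.
Taking $I=[k]$ gives $\colim_W\Hup^{k-1}(W;A)=0$.

Let $(\partial W)_\bullet$ be the \v{C}ech nerve of $W\times_T\partial T\to W$, so that
\[
  (\partial W)_m=\coprod_{(a_0,\dots,a_m)\in[k]^{m+1}}W_{[k]\smallsetminus\{a_0,\dots,a_m\}}.
\]
Take the colimit over $W$ of the first quadrant spectral sequences
\[
  E_1^{m,j}=\Hup^j((\partial W)_m;A)\Longrightarrow\Hup^{m+j}((\partial W)_\bullet;A).
\]
In the colimit, only the row $j=0$ is nonzero.
Its term in degree $m$ is the group of $\Lambda'$-valued functions on the tuples with $\{a_0,\dots,a_m\}=\{0,\dots,k-1\}$.
This row is the ordered cochain complex of a $(k-1)$-simplex relative to its boundary.
Therefore
\[
  \colim_W\Hup^{k-1}((\partial W)_\bullet;A)\cong\Lambda'\neq0 .
\]
So $\Hup^{k-1}(W;A)\to\Hup^{k-1}((\partial W)_\bullet;A)$ fails to be bijective for some $W$.
This map is $\pi_0$ of the descent map for $\EM(A,k-1)$ over $W$.
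\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:truncated}]
By Observation \ref{obs:translation}, conditions (2) and (3) are $\DD{n}$ and $\FF{n+1}$.
So $(1)\Rightarrow(2)$ is Theorem \ref{thm:truncated_descent}.
Basechange to points shows that (2) forces $p$ to be surjective, so $(2)\Rightarrow(3)$ is Lemma \ref{lem:DtoF}.

Passing to homotopy groups, (4) says that $\EM(A,n+1)$ satisfies universal descent along the basechange of $p$, for every sheaf of $\Lambda$-modules $A$ on a topological space over $Y$.
Thus $(3)\Rightarrow(4)$.

Finally, assume (4), put $k=n+2$, and suppose that some $\sigma\in C_k(Y)$ does not lift.
Let $A$ be the sheaf on $T_\sigma$ from Proposition \ref{prop:cohomology}.
By (4) and Theorem \ref{thm:truncated_descent}, Lemma \ref{lem:reduction} applies to $\EM(A,k-1)$.
Its conclusion contradicts Proposition \ref{prop:cohomology}.
\end{proof}

\subsection{General coefficients}\label{subsec:general}

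\begin{recollection}
We regard the simplicial set $\partial\Delta^k$ as the $\infty$-category that it presents.
The standard description of its rigidification gives $\Map_{\partial\Delta^k}(0,0)\simeq*$ and
\[
  \Map_{\partial\Delta^k}(0,k)\simeq\partial\bigl((\Delta^1)^{k-1}\bigr)\simeq\Sph^{k-2},
\]
where $\Sph^{-1}=\varnothing$.
So a functor $D\colon\partial\Delta^k\to\Spc$ and a point $d\in D(0)$ determine a map $o_d\colon\Sph^{k-2}\to D(k)$.

For $I\subset[k]$ we have $\Shpost(I;\E)\simeq\Fun(I,\E)$, and pullback is restriction of functors.
So a functor $D\colon\partial\Delta^k\to\E$ restricts to a descent datum for $\partial_k\to[k]$.
We write $\ell^*D$ for its pullback, which is a descent datum for $\partial T\to T$.
\end{recollection}

\begin{lemma}\label{lem:obstruction}
Let $D\colon\partial\Delta^k\to\Spc$ be a functor such that $\ell^*D$ comes from $\Shpost(T)$.
Then for each $d\in D(0)$, the map $o_d$ factors through a point.
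\end{lemma}

\begin{proof}
Replacing $D$ by $\tau_{\leq k}D$ preserves the hypothesis and does not affect the conclusion.
So we may assume that $\ell^*D$ is the restriction of a small presheaf $G$ on $\Top_{/T}$.

Let $\Pcal$ be the poset of nonempty subsets of $[k]$, and let $\Pcal_\partial:=\Pcal\smallsetminus\{[k]\}$.
The functor $\min\colon\Pcal^{\op}\to[k]$ has the fully faithful left adjoint $i\mapsto\{i,\dots,k\}$, so it is a localization.
By Lemma \ref{lem:Psi}, we have $\Psi_G\simeq G'\circ\min$ for a functor $G'\colon[k]\to\Spc$.
The functor $\min\colon\Pcal_\partial^{\op}\to\partial\Delta^k$ is also a localization, since it is the colimit of the analogous localizations for the proper faces of $\Delta^k$.

For $I\in\Pcal_\partial$, pulling back sections along $\ell$ gives a map
\[
  D(\min I)\simeq\Gamma(I;D)\longrightarrow G(T_I)\longrightarrow\Psi_G(I)\simeq G'(\min I),
\]
natural in $I$.
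It therefore comes from a natural transformation $D\to G'|_{\partial\Delta^k}$.
Its component at $k$ is the diagonal map
\[
  D(k)\longrightarrow G'(k)\simeq\colim_WD(k)^{W_{\{k\}}}.
\]
By naturality, the composite of $o_d$ with this map factors through $\Map_{[k]}(0,k)\simeq*$.
Since $\Sph^{k-2}$ is a finite space, the map $\Sph^{k-2}\to D(k)^{W_{\{k\}}}$ already factors through a point for some $W$.
Now project to the factor indexed by any element of the nonempty set $W_{\{k\}}$.
\end{proof}

\begin{theorem}\label{thm:necessity}
Let $\E$ be a compactly assembled $\infty$-category and $k\geq1$ an integer.
Suppose that $\Shpost(-;\E)$ satisfies universal descent along some map that is not a $k$-cover.
Then all mapping spaces of $\E$ are $(k-3)$-truncated.
\end{theorem}

\begin{proof}
Let $T$ be the tree of a $k$-chain that does not lift.
By Corollary \ref{cor:sufficiency} and Lemma \ref{lem:reduction}, $\Shpost(-;\E)$ satisfies descent along $\partial T\to T$.
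Choose left adjoints $i\colon\E\to\Ccal$ and $\rho\colon\Ccal\to\E$ with $\rho i\simeq\mathrm{id}$ and $\Ccal$ compactly generated.
Fix $x\in\E$, and write
\[
  z:=i(x),\qquad\Sigma:=\Sph^{k-2},\qquad D_0:=\Map_{\partial\Delta^k}(0,-).
\]
The descent datum $\ell^*(D_0\otimes x)$ comes from $\Shpost(T;\E)$.
Apply $i$, and then evaluate at a compact object $c\in\Ccal$ as in Recollection \ref{rec:coefficients}(1).
This shows that $D:=\Map(c,D_0\otimes z)$ satisfies the hypothesis of Lemma \ref{lem:obstruction}.
For $u\in D(0)=\Map(c,z)$, the map $o_u$ is adjoint to $\Sigma\otimes u$.
We conclude:
\begin{itemize}
\item[$(*)$] For every compact $c$ and every $u\colon c\to z$, the map $\Sigma\otimes u\colon\Sigma\otimes c\to\Sigma\otimes z$ factors through the fold map $\nabla\colon\Sigma\otimes c\to c$.
\end{itemize}

Suppose first that $k\geq2$.
A point of $\Sigma$ gives a natural section $s$ of $\nabla$.
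Precomposing the factorization in $(*)$ with $s$ identifies it as $\Sigma\otimes u\simeq s\circ u\circ\nabla$.
Every map from a compact object $c'$ to $\Sigma\otimes z$ factors through some $\Sigma\otimes u$, and hence through $s\colon z\to\Sigma\otimes z$.
Applying this to the compact objects $c'$ and $\Sph^m\otimes c'$, we find that
\[
  \nabla_*\colon\Map(c',\Sigma\otimes z)\to\Map(c',z)
\]
has a section that is surjective on components and on free homotopy classes of maps from spheres.
So $\nabla_*$ is bijective on components and surjective on homotopy groups.
It is also injective on homotopy groups, because an element of the kernel is freely nullhomotopic.
As $c'$ was arbitrary, $\nabla\colon\Sigma\otimes z\to z$ is an equivalence.

Applying $\rho$, we see that $\Sigma\otimes x\to x$ is an equivalence.
Thus for all $x'\in\E$, the diagonal $\Map(x,x')\to\Map(x,x')^{\Sph^{k-2}}$ is an equivalence.
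This says that $\Map(x,x')$ is $(k-3)$-truncated.

Now suppose that $k=1$.
A map that is not a $1$-cover is not a $2$-cover, so by the previous case $\E$ is equivalent to a poset.
Statement $(*)$ for $k=1$ says that every compact object $c$ over $z$ maps to the initial object of $\Ccal$.
Hence $\rho(c)$ is initial in $\E$.
Since $x\simeq\rho(z)$ is a colimit of such objects, it is initial too.
So all mapping spaces of $\E$ are contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Corollary \ref{cor:sufficiency} gives $(2)\Rightarrow(1)$ and the statement about hypercovers.
Suppose that (1) holds and (2) fails.
Then $p$ is not a $k$-cover for some integer $k$ with $1\leq k\leq n+2$.
By Theorem \ref{thm:necessity}, the mapping spaces of $\E$ are $(k-3)$-truncated.
If $k=1$, this says that $\E$ is equivalent to a point.
If $k\geq2$, it contradicts the minimality of $n$.
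\end{proof}

\end{document}
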